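\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sal}{\mathcal{S}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\po}{{\hspace*{-1ex}}{\bf .  }}
\def\<{{\langle}}
\def\>{{\rangle}}
\def\a{\alpha}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\proof{\noindent\emph{Proof: }}
\def\qed{\hfill$\square$\par\vspace{2ex}}
\newcommand\blfootnote[1]{\begingroup
\renewcommand\thefootnote{}\footnote{#1}\addtocounter{footnote}{-1}\endgroup}

\begin{document}

\title{A short proof of the Chion--Dajczer theorem\\
on real Kaehler submanifolds}
\author{Claude}
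\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f\colon M^{2n}\to\R^{2n+p}$ be an isometric immersion of a Kaehler
manifold with codimension $p\leq 11$. Chion and Dajczer proved that,
wherever the index of complex relative nullity is less than $2n-2p$, the
second fundamental form splits into a nonzero part of holomorphic type
and a part with large complex nullity. This is the pointwise structure
predicted by a conjecture of Yan and Zheng.

We give a short, self-contained proof with no division into cases. The
bound on the codimension enters once: a failure of the nullity estimate
produces an isotropic subspace that maps onto the span of the six
monomials $1,s,t,s^2,st,t^2$, and such a subspace needs twelve dimensions.
We also exhibit a submanifold of codimension twelve for which the
conclusion is false.
\end{abstract}
\blfootnote{\textup{2020} \textit{Mathematics Subject Classification}:
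53B25, 53C42.}
\blfootnote{\textit{Key words}: Real Kaehler submanifold, flat bilinear
form, complex relative nullity.}

By a \emph{real Kaehler submanifold} we mean an isometric immersion
$f\colon M^{2n}\to\R^{2n+p}$ of a connected Kaehler manifold $(M^{2n},J)$
of complex dimension $n\geq 2$ that maps no open subset into a proper
affine subspace. The systematic study of these submanifolds began with
Dajczer and Gromoll \cite{DG1}, and Chapter $15$ of \cite{DT} is an
introduction to the subject.

Let $\a$ be the second fundamental form of $f$ at $x\in M^{2n}$, and let
$\a_L$ be its component in a subspace $L$ of the normal space. We write
$$
\N(\a_L)=\{Y\in T_xM\colon\a_L(X,Y)=0\;\mbox{for all}\;X\in T_xM\}
$$
and $\nu^c(\a_L)=\dim(\N(\a_L)\cap J\N(\a_L))$. The number
$\nu^c_f(x)=\nu^c(\a)$ is the \emph{index of complex relative nullity}
of $f$ at $x$.

One way to obtain examples with small index is to form a
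\emph{composition} $f=F\circ h$, where $h\colon M^{2n}\to N^{2n+2m}$,
$m\geq 1$, is a holomorphic isometric immersion into a Kaehler manifold
and $F\colon N^{2n+2m}\to\R^{2n+p}$ is an isometric immersion. Yan and
Zheng \cite{YZ} conjectured that if $p\leq 11$ and $\nu^c_f<2n-2p$
everywhere, then $f$ is a composition on each component of an open dense
subset. The case $p=3$ goes back to Dajczer and Gromoll \cite{DG2}, and
the case $p=4$ is the main result of \cite{YZ}; see also \cite{CD1}.
Chion and Dajczer \cite{CD} showed that, in the whole range $p\leq 11$,
the second fundamental form has at each point the structure that the
conjecture predicts. Earlier, de Carvalho and Guimar\~aes \cite{CG} had
treated $p\leq 6$, and de Carvalho, Chion and Dajczer \cite{CCD} the
minimal case. Our purpose is to give a simple proof of the theorem
in \cite{CD}.
\vspace{1ex}

The first normal space $N_1(x)$ is the span of the values of $\a$ at $x$.
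Let $Q(x)\subset N_1(x)$ consist of the vectors $\eta$ that admit an
expression $\eta=\sum_k\a(X_k,Y_k)$ for which
$\tilde\eta=\sum_k\a(X_k,JY_k)$ satisfies
\be\label{defQ}
\<\eta,\a(Z,T)\>=\<\tilde\eta,\a(Z,JT)\>\;\;\mbox{for all}\;\;Z,T\in T_xM.
\ee

\begin{theorem}[Chion--Dajczer]\po\label{main}
Let $f\colon M^{2n}\to\R^{2n+p}$ be a real Kaehler submanifold with
$2\leq p\leq n-1$ and $p\leq 11$, and suppose that $\nu^c_f(x_0)<2n-2p$
at some $x_0\in M^{2n}$. Set $Q=Q(x_0)$ and $\ell=\dim Q$, and let $P$ be
the orthogonal complement of $Q$ in $N_1(x_0)$. Then:
\begin{itemize}
\item[(i)] We have $\ell>0$, and $Q$ carries a linear isometry $\J$ with
$$
\J\a_Q(X,Y)=\a_Q(X,JY)\;\;\mbox{for all}\;\;X,Y\in T_{x_0}M.
$$
\item[(ii)] The remaining component satisfies $\nu^c(\a_P)\geq 2(n-p+\ell)$.
\end{itemize}
\end{theorem}

As in \cite{CD}, the proof allows $p$ to be replaced by $\dim N_1(x_0)$ in
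the conditions $p\leq 11$ and $\nu^c_f(x_0)<2n-2p$ and in part $(ii)$. It
also yields the second result of that paper.

\begin{theorem}[Chion--Dajczer]\po\label{cor}
Under the hypotheses of Theorem \ref{main}, at every point $x$ near $x_0$
we have $\dim Q(x)>0$, and the holomorphic sectional curvature is
nonpositive on a $J$-invariant subspace of $T_xM$ of dimension at least
$2(n-p+\dim Q(x))$.
\end{theorem}

The difficulty in Theorem \ref{main} lies in an estimate for the nullity
of a flat bilinear form. In \cite{CD} the form is separated into its
pluriharmonic part and a remainder. Two estimates are then proved, each by
starting from a regular element in the sense of Moore \cite{Mo} and going
through the possible dimensions of several auxiliary subspaces. Here the
form is kept whole, and we start from a regular \emph{pair} of vectors.
Their common kernel has the required dimension for an immediate reason. To
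see that it equals the nullity, we move both vectors of the pair in the
direction of a third one. Beyond the Gauss equation, the argument uses
only elementary linear algebra.

Several ingredients come from earlier work. The complexified form and its
symmetries are used in \cite{FHZ}, \cite{YZ} and \cite{CG}. The splitting
in Proposition \ref{split} is the one in \cite{CCD} and \cite{CD}, and the
use of positivity in Lemma \ref{cubic} follows the proof of Proposition $7$
in \cite{CCD}. Moreover, one of the cases in \cite{CCD} and \cite{CD} is
closed by finding an isotropic subspace of real dimension twelve. What is
new is the use of pairs, which produces such a subspace directly and in all
cases. A related result in commutative algebra, due to Migliore and Zanello
\cite{MZ}, is discussed in Remark \ref{gorenstein}.
\vspace{1ex}

The algebraic estimate was shown in \cite{CCD} to fail for $p=12$. We add
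that the failure occurs for an actual submanifold.

\begin{proposition}\po\label{twelve}
There are a real Kaehler submanifold $f\colon M^{26}\to\R^{38}$ and a point
$x_0\in M^{26}$ with $\nu^c_f(x_0)=0$ and $Q(x_0)=0$. Moreover, $f$ is not
a composition, and in particular is not holomorphic, on any open subset.
\end{proposition}

\section{Preliminaries}

In this section we rewrite the problem over the complex numbers and split
off the part of holomorphic type.
\vspace{1ex}

Let $V^{2n}$ be a real vector space with a complex structure $J$, let $U$
be a Euclidean vector space, and let $\a\colon V\times V\to U$ be a
symmetric bilinear form. We extend $J$ complex linearly, and $\a$ and the
inner product of $U$ complex \emph{bilinearly}, to the complexifications
$V_\C$ and $U_\C$. Orthogonality always refers to this bilinear extension,
and dimensions of subspaces of $V_\C$ and $U_\C$ are complex dimensions.
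A bar denotes complex conjugation, so that $\<\xi,\bar\xi\>=\|\xi\|^2>0$
for $0\neq\xi\in U_\C$.

A subspace $W\subset U_\C$ is \emph{isotropic} if $W\subset W^\perp$ and
\emph{nondegenerate} if $W\cap W^\perp=0$. If $W$ is nondegenerate and the
subspaces $L_1,L_2\subset W$ are orthogonal to each other, then
\be\label{orth}
\dim L_1+\dim L_2\leq\dim W.
\ee

We have $V_\C=V'\oplus\overline{V'}$, where $V'=\{Y-iJY\colon Y\in V\}$ is
the $i$-eigenspace of $J$ and has dimension $n$. The $V'$-component of
$X\in V_\C$ is denoted by $X'$. The \emph{form associated to} $\a$ is the
restriction
$$
\gamma=\a|_{V_\C\times V'}\colon V_\C\times V'\to U_\C.
$$
Let $\Sal(\gamma)$ be the span of its values, let
$\gamma_X=\gamma(X,\cdot)\colon V'\to U_\C$, and let $\N(\gamma)\subset V'$
be the common kernel of all the maps $\gamma_X$. For real vectors
$X,Y\in V$ we have
\be\label{real}
\gamma(X,Y-iJY)=\a(X,Y)-i\a(X,JY),
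\ee
and therefore
\be\label{nullity}
\nu^c(\a)=2\dim\N(\gamma).
\ee
We call $\gamma$ \emph{flat} if
\be\label{flat}
\<\gamma(X,u),\gamma(Y,v)\>=\<\gamma(X,v),\gamma(Y,u)\>
\;\;\mbox{for all}\;\;X,Y\in V_\C\;\;\mbox{and}\;\;u,v\in V'.
\ee

\begin{proposition}\po\label{split}
Assume that $\gamma$ is flat. Set $\U=\Sal(\gamma)\cap\Sal(\gamma)^\perp$
and $Q=\re\U$, and let $P$ be the orthogonal complement of $Q$ in $U$. Then:
\begin{itemize}
\item[(i)] There is a linear isometry $\J$ of $Q$ with $\J^2=-I$ and
$\J\a_Q(X,Y)=\a_Q(X,JY)$ for all $X,Y\in V$.
\item[(ii)] The form $\gamma_P$ associated to $\a_P$ is flat, and
$\Sal(\gamma_P)$ is nondegenerate.
\end{itemize}
\end{proposition}

\proof We have $Q_\C=\U+\bar\U$. Since $\U$ is isotropic,
$\<\xi+\bar\eta,\eta\>=\|\eta\|^2$ for $\xi,\eta\in\U$. Hence the sum is
direct, and any vector of $Q_\C$ orthogonal to $\U$ lies in $\U$. The values
of both $\gamma$ and $\gamma_P$ are orthogonal to $\U$, and so
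$\gamma_Q=\gamma-\gamma_P$ takes values in $\U$.

Let $\J$ be multiplication by $i$ on $\U$ and by $-i$ on $\bar\U$. This map
commutes with conjugation and preserves $\<\,,\,\>$, so it restricts to an
isometry of $Q$. By \eqref{real}, the real part of $\J\gamma_Q=i\gamma_Q$ is
the identity in $(i)$.

As $\gamma$ and $\gamma_P$ differ by a form with values in $\U$, their values
have the same inner products, and $\Sal(\gamma)=\U\oplus\Sal(\gamma_P)$.
Thus $\gamma_P$ is flat, and a vector of $\Sal(\gamma_P)$ orthogonal to
$\Sal(\gamma_P)$ lies in $\U\cap P_\C=0$.\qed

\section{The proofs}

We first prove the nullity estimate and then derive the statements in the
introduction. The notation of the previous section remains in force.

\begin{theorem}\po\label{estimate}
If $\gamma$ is flat and $\Sal(\gamma)$ is nondegenerate of dimension
$d\leq 11$, then $\dim\N(\gamma)\geq n-d$.
\end{theorem}

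For $X,Y\in V_\C$ set
$$
N(X,Y)=\ker\gamma_X\cap\ker\gamma_Y.
$$
We say that $(X,Y)$ is a \emph{regular pair} if the dimension of $N(X,Y)$
is the least possible. Two lemmas on regular pairs are needed.

\begin{lemma}\po\label{family}
Let $\gamma$ be flat, let $(X,Y)$ be a regular pair, and let $u\in N(X,Y)$
and $Z\in V_\C$. Then there are an open ball $D\subset\C^2$ centered at the
origin and a continuous map $(s,t)\in D\mapsto u(s,t)\in V'$ with $u(0,0)=u$
such that:
\begin{itemize}
\item[(i)] The pair $(X-sZ,Y-tZ)$ is regular, and $u(s,t)\in N(X-sZ,Y-tZ)$.
\item[(ii)] The vectors $w(s,t)=\gamma(Z,u(s,t))$, $(s,t)\in D$, span an
isotropic subspace.
\end{itemize}
\end{lemma}

\proof Let $L$ be a complement of $N(X,Y)$ in $V'$. The linear map
$$
\Gamma_{s,t}=(\gamma_{X-sZ},\gamma_{Y-tZ})\colon V'\to U_\C\oplus U_\C
$$
is injective on $L$ for $(s,t)=(0,0)$, and hence for $(s,t)$ in a small
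ball $D$. Its rank cannot exceed $\dim L$, because $(X,Y)$ is regular. So for
$(s,t)\in D$ the pair $(X-sZ,Y-tZ)$ is regular, and there is a unique
$v(s,t)\in L$ with $\Gamma_{s,t}v(s,t)=\Gamma_{s,t}u$. By Cramer's rule
$v(s,t)$ is continuous, and $u(s,t)=u-v(s,t)$ satisfies $(i)$.

Take $(s_k,t_k)\in D$, $k=1,2$, and write $u_k=u(s_k,t_k)$ and
$w_k=w(s_k,t_k)$. Then $\gamma(X,u_k)=s_kw_k$, and flatness gives
$$
s_1\<w_1,w_2\>=\<\gamma(X,u_1),\gamma(Z,u_2)\>
=\<\gamma(X,u_2),\gamma(Z,u_1)\>=s_2\<w_1,w_2\>.
$$
Thus $\<w_1,w_2\>=0$ if $s_1\neq s_2$, and by continuity also if
$s_1=s_2$.\qed

For $u\in V'$ define a trilinear form on $V_\C$ by
$$
\phi_u(A,B,C)=\<\gamma(A,u),\gamma(B,C')\>.
$$

\begin{lemma}\po\label{cubic}
If $\gamma$ is flat, $(X,Y)$ is a regular pair and $u\in N(X,Y)$, then
$\phi_u$ is symmetric.
\end{lemma}

\proof Lemma \ref{family} with $Z=\bar u$ shows that $w(0,0)=\a(\bar u,u)$
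is orthogonal to itself. This vector is real, so it vanishes. Then for any
$v\in V'$ flatness gives
$$
\|\gamma(\bar v,u)\|^2=\<\gamma(\bar v,u),\gamma(\bar u,v)\>
=\<\gamma(\bar v,v),\gamma(\bar u,u)\>=0.
$$
Hence $\phi_u(A,B,C)=0$ if $A\in\overline{V'}$. By flatness $\phi_u$ is
symmetric in $A$ and $B$, so it also vanishes if $B\in\overline{V'}$.
Therefore $\phi_u(A,B,C)=\<\gamma(A,u),\a(B',C')\>$, which is symmetric in
$B$ and $C$.\qed

\noindent\emph{Proof of Theorem \ref{estimate}:} Fix a regular pair $(X,Y)$.
By flatness, the subspaces $\gamma_X(V')$ and $\gamma_Y(\ker\gamma_X)$ of
$\Sal(\gamma)$ are orthogonal. Then \eqref{orth} gives
$$
\dim N(X,Y)=n-\dim\gamma_X(V')-\dim\gamma_Y(\ker\gamma_X)\geq n-d.
$$
It remains to show that $N(X,Y)\subset\N(\gamma)$.

Suppose that $u\in N(X,Y)$ does not lie in $\N(\gamma)$. Then $\phi_u\neq 0$,
since $\Sal(\gamma)$ is nondegenerate. As $\phi_u$ is symmetric, there is
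$Z\in V_\C$ with $\phi_u(Z,Z,Z)\neq 0$. Let $u(s,t)$ and $w(s,t)$ be given by
Lemma \ref{family} for this $Z$. After shrinking $D$, we may assume that
$$
g(s,t)=\phi_{u(s,t)}(Z,Z,Z)\neq 0\;\;\mbox{for all}\;\;(s,t)\in D.
$$
By part $(i)$ of Lemma \ref{family} and Lemma \ref{cubic}, each form
$\phi=\phi_{u(s,t)}$ is symmetric and satisfies
\be\label{exchange}
\phi(X,\cdot\,,\cdot)=s\,\phi(Z,\cdot\,,\cdot)\;\;\;\mbox{and}\;\;\;
\phi(Y,\cdot\,,\cdot)=t\,\phi(Z,\cdot\,,\cdot).
\ee
Let $\Lambda\colon\Sal(\gamma)\to\C^6$ be the linear map whose components are
the inner products with
$$
\gamma(Z,Z'),\;\;\gamma(X,Z'),\;\;\gamma(Y,Z'),\;\;
\gamma(X,X'),\;\;\gamma(X,Y'),\;\;\gamma(Y,Y').
$$
Since $\<w(s,t),\gamma(B,C')\>=\phi(Z,B,C)$, the symmetry of $\phi$ and
\eqref{exchange} yield
$$
\Lambda w(s,t)=g(s,t)\,(1,s,t,s^2,st,t^2).
$$
These vectors span $\C^6$, because no nonzero polynomial vanishes on $D$.
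Hence the isotropic subspace of $\Sal(\gamma)$ spanned by the vectors $w(s,t)$
has dimension at least six. Taking it as both $L_1$ and $L_2$ in \eqref{orth}
gives $d\geq 12$, a contradiction.\qed

\noindent\emph{Proof of Theorem \ref{main}:} Take $V=T_{x_0}M$ and
$U=N_1(x_0)$, and set $q=\dim U\leq p$. The curvature operators $R(X,Y)$
commute with $J$, so they preserve $V'$. Moreover, $\<u,v\>=\<Ju,Jv\>=-\<u,v\>$
for $u,v\in V'$. Thus $\<R(X,Y)u,v\>=0$ for $X,Y\in V_\C$ and $u,v\in V'$.
By the Gauss equation this is \eqref{flat}, so $\gamma$ is flat.

Multiplying $Y-iJY$ by $i$ amounts to replacing $Y$ by $JY$. Hence, by
\eqref{real}, the elements of $\Sal(\gamma)$ are exactly the vectors
$\eta-i\tilde\eta$ with $\eta=\sum_k\a(X_k,Y_k)$ and
$\tilde\eta=\sum_k\a(X_k,JY_k)$, where $X_k,Y_k\in V$. Condition \eqref{defQ}
says that $\re\<\eta-i\tilde\eta,\xi\>=0$ for all $\xi\in\Sal(\gamma)$. As
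$\Sal(\gamma)$ is a complex subspace, this means that
$\eta-i\tilde\eta\in\Sal(\gamma)^\perp$. So $Q(x_0)$ is the subspace $Q$ of
Proposition \ref{split}, which provides the isometry $\J$.

By the same proposition, $\gamma_P$ is flat and $\Sal(\gamma_P)\subset P_\C$ is
nondegenerate, of dimension at most $q-\ell\leq 11$. Theorem \ref{estimate}
applied to $\a_P$, together with \eqref{nullity}, gives
$$
\nu^c(\a_P)\geq 2(n-q+\ell)\geq 2(n-p+\ell).
$$
If $\ell=0$ then $\a_P=\a$, and this contradicts the assumption on
$\nu^c_f(x_0)$.\qed

\begin{remark}\po\label{gorenstein}{\em
Suppose that $\a(\overline{V'},V')=0$, as happens for minimal real Kaehler
submanifolds. Then flatness says that $\<\a(u_1,u_2),\a(u_3,u_4)\>$ is a
symmetric $4$-linear form on $V'$. If $\Sal(\gamma)$ is nondegenerate, the
Artinian Gorenstein algebra of this quartic has Hilbert function $(1,r,d,r,1)$,
where $r=n-\dim\N(\gamma)$. Stanley \cite{St} found such an algebra with
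$(r,d)=(13,12)$. Migliore and Zanello \cite{MZ}, using theorems of Macaulay,
Gotzmann and Green, completed the proof that $d<r$ is impossible for
$r\leq 12$, in any characteristic. Over $\C$, this statement is a special case
of Theorem \ref{estimate}.
}\end{remark}

\noindent\emph{Proof of Theorem \ref{cor}:} The function $\nu^c_f$ is upper
semicontinuous, so Theorem \ref{main} applies at every $x$ near $x_0$. Let
$X\in\N(\a_P)\cap J\N(\a_P)$ be a unit vector at such a point. Then
$\a(X,JX)=\J\a(X,X)$ and $\a(JX,JX)=-\a(X,X)$, and the Gauss equation gives
$K(X,JX)=-2\|\a(X,X)\|^2\leq 0$.\qed

\noindent\emph{Proof of Proposition \ref{twelve}:} We combine Stanley's example
with the description in \cite{DG1} of minimal real Kaehler submanifolds as real
parts of holomorphic maps. Let $E=\C^3$ and
$$
H=E\oplus\Sym^3E^*,\qquad W=\Sym^2E\oplus\Sym^2E^*.
$$
These spaces have dimensions $13$ and $12$. Endow $W$ with the nondegenerate
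form $\<(a_1,b_1),(a_2,b_2)\>=b_1(a_2)+b_2(a_1)$. Writing $z_k=(x_k,c_k)\in H$,
define a symmetric bilinear map $\sigma\colon H\times H\to W$ by
$$
\sigma(z_1,z_2)=(x_1x_2,\;c_1(x_2,\cdot\,,\cdot)+c_2(x_1,\cdot\,,\cdot)).
$$
Its values span $W$, and $\sigma(z,\cdot)=0$ only for $z=0$. The form
\begin{align*}
\Phi(z_1,z_2,z_3,z_4)&=\<\sigma(z_1,z_2),\sigma(z_3,z_4)\>\\
&=c_1(x_2,x_3,x_4)+c_2(x_1,x_3,x_4)+c_3(x_1,x_2,x_4)+c_4(x_1,x_2,x_3)
\end{align*}
is symmetric. Identify $W$ with $\C^{12}$ by an orthonormal basis and $H$ with
$\C^{13}$ by any basis. On both spaces $\<\,,\,\>$ now denotes the standard
bilinear form. Define $\psi\colon\C^{13}\to\C^{13}$ by
$\<\psi(z),v\>=-\frac1{12}\Phi(z,z,z,v)$, and let
$$
f\colon\C^{13}\to\C^{13}\oplus\R^{12}=\R^{38},\qquad
f(z)=\big(z+\overline{\psi(z)},\,\tfrac12\re\sigma(z,z)\big).
$$
At a point $z$ we have $\<\psi_*v,v\>=-\frac14\<\sigma(z,v),\sigma(z,v)\>$.
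Since $2\|\re\xi\|^2=\|\xi\|^2+\re\<\xi,\xi\>$, it follows that
$$
\|f_*v\|^2=\|v\|^2+\|\psi_*v\|^2+\tfrac12\|\sigma(z,v)\|^2.
$$
This is the metric induced by the holomorphic embedding
$z\mapsto(z,\psi(z),\sigma(z,z)/\sqrt8)$, so it is Kaehler.

At $x_0=0$ the normal space is $\R^{12}$ and $\a=\re\sigma$. Then \eqref{real}
reads $\gamma(X,Y-iJY)=\sigma(X,Y)$. Hence $\N(\gamma)=0$ and
$\Sal(\gamma)=\C^{12}$, which give $\nu^c_f(x_0)=0$ and $Q(x_0)=0$. Because $f$
is real analytic, $\dim\Sal(\gamma)=12$ on an open dense subset. In particular,
no open subset is mapped into a proper affine subspace. Finally, for a
composition $F\circ h$, the component of $\gamma$ in the complexified normal
space of $h$ takes values in the $i$-eigenspace of the complex structure. This
would force $\dim\Sal(\gamma)\leq 12-m<12$.\qed

\end{document}
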